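# Testing correlated Gaussian nulls against independent signals: when the inflation of the false discovery rate is bounded

Claude

*Autonomous unpublished manuscript*

## Abstract

The Benjamini–Hochberg (BH) procedure can exceed its nominal false discovery rate (FDR) by an unbounded factor for correlated two-sided Gaussian tests. The published examples rely on correlation between null statistics and signals. We ask whether a universal bound on the inflation returns when that correlation is absent, as in the original analysis of the procedure, while the nulls remain arbitrarily correlated. We prove that the answer depends on the shape of the signal distribution. If the signal $p$-values are mutually independent with concave distribution functions, the FDR at level $q$ is at most $eq$, for every number of tests and every null correlation matrix. Without concavity there is no universal bound: even with independent and identically distributed signals, the FDR can be of order at least $q\log\log(1/q)$. We also give an explicit lower bound at every level, which exceeds $0.072$ at $q=0.05$.

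## Introduction

Studies that screen many variables rarely produce independent test statistics. Nearby genetic variants are inherited together, and measurements on the same samples share technical artifacts. The correlations are usually unknown, and so are the directions of the effects. Investigators therefore compute two-sided $p$-values one at a time and pass them to the BH procedure [1], trusting that dependence will do little harm.

Two kinds of dependence are involved: among the null statistics, and between the nulls and the signals. The original theorem [1] excludes both, but places no restriction on the signals themselves: its bound holds conditionally on any values of their $p$-values. The extension in [2] allows positive regression dependence, which two-sided Gaussian $p$-values need not have [3]. Nonetheless, control under every Gaussian correlation was long believed to hold [4, 5].

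Dobriban [6] disproved this and asked whether the inflation has a universal bound. Lei [7] showed that it does not, with examples whose FDR is of order $q\sqrt{\log(1/q)}$. In the other direction, Wei [8] proved a maximal inequality for Gaussian exceedance counts. Combined with Su's linking theorem [9], it gives an upper bound of order $q\log(1/q)$ for arbitrary signals. That order is attained when the signals may be chosen as functions of the nulls [8, 9]. Further results are available when correlations decay [10], or when all the hypotheses are true [11].

The counterexamples in [6, 7] share a mechanism: one factor drives both the nulls and the signals. Their null vectors alone are harmless. They have a single factor, so their absolute values are totally positive of order two [3], and [2] would give control if the signals were independent of them. This leaves open the question of a universal bound in the setting of [1], where the signals are independent of the nulls and only the nulls' mutual independence is given up.

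Here we answer that question. The inflation is at most $e$ when the signals are independent with concave distribution functions, a condition familiar from mixture models for $p$-values [12]. It is unbounded when concavity is dropped. The first result removes the logarithm from the bound in [8] for this class of signals. The second shows that dependence among the nulls is enough to defeat every constant correction of the level.

Section 1 describes the model and Section 2 the error rate. Section 3 states the results, and Section 4 illustrates the construction behind the lower bounds. All proofs are in the Supplementary Material.

## 1 A model for nulls and signals

We consider $m$ hypotheses. Those indexed by $I_0$ are true, with $\pi_0=|I_0|/m$. We call the others, indexed by $I_1$, *signals*. Write $\Phi$ for the standard normal distribution function and $p(x)=2\{1-\Phi(x)\}$. We assume throughout:

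* **A1.** The null statistics $(X_i)_{i\in I_0}$ are jointly Gaussian with mean zero, variance one and arbitrary correlations, and $P_i=p(|X_i|)$.
* **A2.** The vector of signal $p$-values $(P_j)_{j\in I_1}$ is independent of the vector of null statistics.

Our upper bound needs one more assumption.

* **A3.** The signal $p$-values are mutually independent. The distribution function $G_j$ of each is such that $G_j(t)/t$ is nonincreasing on $(0,1]$.

The shape condition in A3 holds whenever $G_j$ is concave. For example, a $N(\mu,1)$ statistic gives a $p$-value with the decreasing density $e^{-\mu^2/2}\cosh\{\mu\,p^{-1}(t)\}$. Infinitely strong signals, with $P_j=0$, are also covered.

## 2 Error rate

Let $F_0(t)$ and $F_1(t)$ be the numbers of null and signal $p$-values not exceeding $t$, each divided by $m$. The BH procedure at level $q\in(0,1)$ rejects the $p$-values not exceeding

$$\tau=\max\{t\in[0,1]:F_0(t)+F_1(t)\ge t/q\}.$$

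Equality holds at $t=\tau$. When $\tau>0$, the false discovery proportion is therefore

$$\mathrm{FDP}=1-qF_1(\tau)/\tau. \tag{1}$$

It is zero otherwise, and $\mathrm{FDR}=\mathbb E(\mathrm{FDP})$. We write $\mathrm{FDR}^*(q)$ for the supremum of the FDR over all $m$ and all models satisfying A1 and A2. The question is whether $\mathrm{FDR}^*(q)/q$ is bounded.

**Remark 1** By (1), the signals fix in advance the FDP that would be incurred at each threshold. The nulls decide only where the procedure stops as $t$ decreases. Under A3, waiting longer cannot raise the right side of (1) on average. Without A3 it can.

## 3 Error rate control

### 3.1 Signals with concave distributions

**Theorem 1.** *Assume A1–A3. Then $\mathrm{FDR}\le e\pi_0q$ for every $q\le 1/e$. In particular, $\mathrm{FDR}\le eq$ for every $q\in(0,1)$.*

Under these assumptions, BH at level $q/e$ thus controls the FDR at $q$, whatever the dimension and the null correlations. By comparison, the correction of [2] for arbitrary dependence grows like $\log m$.

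The proof uses an auxiliary rule that stops no later than BH. We control that rule by applying Wei's Gaussian inequality [8] conditionally on the signals. We then pass to the BH threshold with the reverse martingale argument of [13], applied to the signals instead of the nulls. Since the linking theorem is not used, its logarithm does not appear.

### 3.2 General signals

**Theorem 2.** *There are constants $c_*>0$ and $q_*>0$ such that, for every $q\le q_*$, some model satisfying A1 and A2 has*

$$\mathrm{FDR}\ge c_*\,q\log\log(1/q).$$

*In this model the null correlation matrix is positive definite. The signal $p$-values are independent and identically distributed, have a density, and are stochastically smaller than uniform.*

These models satisfy every assumption of Theorem 1 except the shape condition. That condition therefore cannot be removed, even if $e$ is replaced by a larger constant.

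Our value of $c_*$ is very small, so Theorem 2 says little about conventional levels. The next result addresses these. Let $W\sim N(0,1)$, put $\Lambda_s(x)=e^{-s^2/2}\cosh(sx)$, and define

$$\ell(q)=\sup_{s>0}\ \mathbb E\min\big[1,\ q\max\{1,\Lambda_s(W)\}\big].$$

**Theorem 3.** *For every $q\in(0,1)$, $\mathrm{FDR}^*(q)\ge\ell(q)>q$, and $\ell(q)/q\to2$ as $q\downarrow0$. The bound is approached by models with positive definite null correlation matrix and independent, identically distributed signal $p$-values with a density.*

## 4 Examples

### 4.1 Example: a pair of nulls that reads a third

Let $X$ and $Z$ be independent standard normals, let $r>0$, and consider the two null statistics $(Z\pm rX)/\sqrt{1+r^2}$. Given $X=x$, each becomes more likely to exceed $y$ in absolute value as $|x|$ grows. However, as long as $r|x|<y$, the probability that *both* do so is

$$p\big(y\sqrt{1+r^2}+r|x|\big),$$

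which decreases in $|x|$. Failures of positive dependence for absolute normal vectors are classical [3, 14]. We use this one as a switch.

We place the signals so that, at certain thresholds, BH falls short of stopping by exactly one such group of nulls. It then tends to stop when $|X|$ is small and to continue when $|X|$ is large. In this way nulls of negligible total number pass information about $X$ to the threshold, a role played by correlated signals in [6, 7].

### 4.2 Example: conventional levels

Define $y,z>0$ by $\Lambda_s(y)=1$ and $\Lambda_s(z)=1/q$. The expectation defining $\ell(q)$ equals

$$q\big\{2\Phi(y)-1+\Phi(z-s)-\Phi(y-s)+\Phi(z+s)-\Phi(y+s)\big\}+p(z).$$

This gives the following lower bounds, rounded down.

| $q$ | $s$ | lower bound on $\mathrm{FDR}^*(q)$ |
|---|---|---|
| 0.01 | 2.5 | 0.0159 |
| 0.05 | 2 | 0.0727 |
| 0.10 | 2 | 0.138 |

## Conclusions

Independence between nulls and signals does not by itself bound the FDR inflation of BH for correlated two-sided Gaussian nulls. A bound of $e$ holds when the signals are also mutually independent with concave distribution functions.

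We have not determined the exact order of $\mathrm{FDR}^*(q)$. Theorem 2 and the upper bound of [8] place it between $q\log\log(1/q)$ and $q\log(1/q)$. The signals in Theorems 2 and 3 have sharply peaked $p$-value distributions and are not unit-variance Gaussian shifts. We do not know whether the inflation is bounded for such shifts when they are correlated with one another but not with the nulls. Finally, we do not claim that $e$ is optimal. Under the global null, replacing it by one would establish the Simes inequality [15] for all two-sided Gaussian tests, which remains open [8, 11].

## Supplementary Material

### Proof of Theorem 1

Write $X_i=a_i^\top\Gamma$, where $\Gamma$ is a standard Gaussian vector and the $a_i$ are unit vectors. Put $Y_i=-\log P_i$ for $i\in I_0$. Each $Y_i$ is standard exponential. It is also an even convex function of $\Gamma$, because the normal hazard rate is positive and increasing.

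The following lemma is due to Wei [8, proof of Theorem 2.1]. We include its short proof.

**Lemma 1.** *If $C$ is a convex Borel set with $C=-C$, then $\mathbb E\{e^b(Y_i-b)_+\mathbf 1_{\{\Gamma\in C\}}\}$ is nonincreasing in $b\ge0$.*

*Proof.* The function $x\mapsto\mathbb P(\Gamma\in C\mid X_i=x)$ is even, and it is log-concave by Prékopa's theorem on marginals [16]. Hence $h(y)=\mathbb P(\Gamma\in C\mid Y_i=y)$ is nonincreasing. The expectation equals $\int_0^\infty h(b+u)\,ue^{-u}\,du$. ∎

Let $q\le1/e$ and $t_k=qk/m$. Let $V_k$ and $S_k$ count the null and signal $p$-values not exceeding $t_k$, and put $\gamma_k=1-S_k/k$. With $\max\emptyset=0$, the number of rejections is

$$R=\max\{1\le k\le m:V_k/k\ge\gamma_k\},$$

and $\mathrm{FDP}=\gamma_R$ when $R\ge1$.

Put $b_k=-\log(et_k)\ge0$ and

$$U_k=\frac1k\sum_{i\in I_0}(Y_i-b_k)_+=\frac{eq}{m}\sum_{i\in I_0}e^{b_k}(Y_i-b_k)_+ .$$

Then $\mathbb EU_k=e\pi_0q$. Also $U_k\ge V_k/k$, since $P_i\le t_k$ implies $Y_i-b_k\ge1$. Consequently

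$$T=\max\{1\le k\le m:U_k\ge\gamma_k\}$$

satisfies $T\ge R$.

**Step 1.** Condition on the signal $p$-values. By A2, the $\gamma_k$ become constants and the law of $\Gamma$ is unchanged. For $1\le k<m$, the event $\{T\le k\}$ is $\{U_l<\gamma_l\text{ for all }l>k\}$, a symmetric convex set of values of $\Gamma$. We have

$$U_{T\vee1}=U_m+\sum_{k=1}^{m-1}(U_k-U_{k+1})\mathbf 1_{\{T\le k\}}.$$

Since $b_k>b_{k+1}$, Lemma 1 shows that each summand has nonpositive conditional expectation. On $\{T\ge1\}$ we have $\gamma_T\le U_T$, and all $U_k$ are nonnegative. Therefore

$$\mathbb E\big(\gamma_T\mathbf 1_{\{T\ge1\}}\big)\le\mathbb EU_{T\vee1}\le e\pi_0q. \tag{2}$$

**Step 2.** Let $\mathcal G_k$ be generated by $\Gamma$ and the indicators $\mathbf 1_{\{P_j\le t_l\}}$ with $j\in I_1$ and $l\ge k$. By A2 and A3, for $k\ge2$,

$$\mathbb E(S_{k-1}\mid\mathcal G_k)=\sum_{j\in I_1:\,P_j\le t_k}\frac{G_j(t_{k-1})}{G_j(t_k)}\ge\frac{k-1}{k}S_k .$$

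Hence $\mathbb E(\gamma_{k-1}-\gamma_k\mid\mathcal G_k)\le0$. The event $\{R<k\le T\}$ belongs to $\mathcal G_k$, and

$$(\gamma_{R\vee1}-\gamma_T)\mathbf 1_{\{T\ge1\}}=\sum_{k=2}^m(\gamma_{k-1}-\gamma_k)\mathbf 1_{\{R<k\le T\}}.$$

It follows that

$$\mathbb E\big(\gamma_{R\vee1}\mathbf 1_{\{T\ge1\}}\big)\le\mathbb E\big(\gamma_T\mathbf 1_{\{T\ge1\}}\big). \tag{3}$$

If $R=0$, then $S_1=0$ and $\gamma_1=1$. Thus $\mathrm{FDP}\le\gamma_{R\vee1}\mathbf 1_{\{T\ge1\}}$ always, and (2) and (3) give $\mathrm{FDR}\le e\pi_0q$. For $q>1/e$, we have $\mathrm{FDR}\le1<eq$. ∎

### Preliminaries for Theorems 2 and 3

**Weighted models.** A *weighted model* has the following components, whose weights sum to one.

* A finite list of jointly Gaussian standard normal statistics, each with a positive weight.
* Optionally, a *bulk* of weight $\omega$, specified by a number $\rho\in(0,1)$ and a standard normal $W$ that is jointly Gaussian with the list.
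* A deterministic signal measure on $[0,1]$, with mass $\pi_1>0$ and distribution function $F_1$.

In a weighted model, $F_0(t)$ denotes the total weight of the listed statistics with $p$-value at most $t$, plus $\omega C_\rho(t)$ if there is a bulk. Here

$$C_\rho(t)=\mathbb P\big\{p\big(|\rho W+\sqrt{1-\rho^2}\,\xi|\big)\le t\ \big|\ W\big\}$$

for an independent standard normal $\xi$. Put $F=F_0+F_1$.

We realize a weighted model with $m$ hypotheses as follows.

* A listed statistic $Y$ of weight $\kappa$ becomes $\lfloor\kappa m\rfloor$ nulls $\sqrt{1-m^{-2}}\,Y+\xi/m$.
* The bulk becomes $\lfloor\omega m\rfloor$ nulls $\rho W+\sqrt{1-\rho^2}\,\xi$.
* The remaining hypotheses are signals. For each, independently, draw $Q$ from the normalized signal measure and $U$ uniformly on $(0,1)$. Set $P=(1-U/m)Q$ if $Q>0$, and $P=U/m$ if $Q=0$.

Every null receives its own independent noise $\xi$, so the null correlation matrix is positive definite. Assumptions A1 and A2 hold, and the signal $p$-values are independent and identically distributed with a density.

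If $F_1(0)>0$ and $F_1(t)\ge\pi_1t$ for all $t$, the signals are also stochastically smaller than uniform for large $m$. Indeed, $\mathbb P(P\le t)$ is at least $F_1(t)/\pi_1$ for $t\ge1/m$, and at least $mtF_1(0)/\pi_1$ for $t<1/m$.

Use fixed sequences of the auxiliary variables as $m$ grows. By the strong law of large numbers, the null and signal empirical measures then converge weakly, almost surely, to those given by $F_0$ and $F_1$. The next lemma is a version of the threshold bracketing in [6].

**Lemma 2.** *On an outcome where this convergence holds, suppose that $0<v<u\le1$, that $F(v)>v/q$, and that $F(t)<t/q$ for all $t\in[u,1]$. Then*

$$\liminf_{m\to\infty}\mathrm{FDP}\ge\inf_{v\le t<u}\{1-qF_1(t)/t\}.$$

*Proof.* Write $F^{(m)}$, $F_1^{(m)}$ and $\tau_m$ for the finite versions. Choose $v'\in(v,qF(v))$. Weak convergence gives $\liminf F^{(m)}(v')\ge F(v)>v'/q$, so eventually $\tau_m\ge v'$.

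Suppose that $\tau_m\to t$ along a subsequence. Then $F(t)\ge\limsup F^{(m)}(\tau_m)\ge t/q$, so $v\le t<u$. Also $\limsup F_1^{(m)}(\tau_m)\le F_1(t)$. Now apply (1). ∎

**Switches.** Fix standard normals $X_1,\dots,X_B$, jointly Gaussian, and put $x=\max_b|X_b|$. A *switch* with parameter $r>0$ consists of the $2B$ null statistics

$$(Z\pm rX_b)/\sigma,\qquad b=1,\dots,B,\qquad \sigma=\sqrt{1+r^2},$$

where $Z$ is a new independent standard normal. The switch is *full* at $t$ if all its $p$-values are at most $t$, and *touched* at $t$ if at least one is. For $t=p(y)$ and $rx<\sigma y$,

$$\text{full at }t\iff|Z|\ge\sigma y+rx,\qquad\text{touched at }t\iff|Z|\ge\sigma y-rx. \tag{4}$$

Given $X_1,\dots,X_B$, different switches are independent.

Take thresholds $t_1>\dots>t_J>0$. For each $j$, take a *family* of $M_j\ge1$ switches with a common parameter. Call family $j$ *quiet* if the following three conditions hold.

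1. None of its switches is full at $2t_j$.
2. At most one of its switches is touched at $2t_j$.
3. No switch in a family $i<j$ is touched at $2t_j$.

Write $D(t)$ for the total weight of the switch statistics with $p$-value at most $t$.

**Lemma 3.** *The switch statistics can be given positive weights, with arbitrarily small total $w$, for which there are constants $g_j\in(0,w)$ such that:*

1. *if a switch in family $j$ is full at $t_j$, then $D(t_j)>g_j$;*
2. *if family $j$ is quiet, then $D(2t_j)<g_j$.*

*Proof.* Give every statistic in family $j$ the weight $\kappa_j$. Let these weights decrease so fast that $\sum_{i>j}2BM_i\kappa_i<\kappa_j/2$ for each $j$. Put $g_j=(2B-\tfrac12)\kappa_j$.

A full switch contributes $2B\kappa_j>g_j$. If family $j$ is quiet, then at $2t_j$ it contributes at most $(2B-1)\kappa_j$. Earlier families contribute nothing, and later ones contribute less than $\kappa_j/2$. Multiplying all weights by a common factor makes $w$ as small as desired. ∎

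### Proof of Theorem 2

All limits are taken as $q\downarrow0$, and all inequalities are asserted for sufficiently small $q$.

**Parameters.** Put

$$L=\log(1/q),\qquad c=\sqrt{2L},\qquad J=\lfloor\sqrt L\rfloor,\qquad h=\frac{c}{4J},\qquad K=\frac{\log L}{40},$$

$$r=\frac K{c^2},\qquad \sigma=\sqrt{1+r^2},\qquad \lambda=rch=\frac K{4J},\qquad H=\frac{\lambda}{100}.$$

Note that $ch\sim\sqrt L/2$ and $\sigma\to1$.

For $j=1,\dots,J$, let $c_j=c+jh$ and $t_j=p(c_j)$. Let $t_0=2q$ and $a=p(c)$. Since $c_J=5c/4$, the normal tail expansion gives

$$a\sim q/\sqrt{\pi L},\qquad t_J/q^2\to\infty.$$

The normal hazard rate at $y\ge0$ lies between $y$ and $y+1$. Hence

$$p(y+\delta)\le e^{-c\delta}p(y)\qquad(y\ge c,\ \delta\ge0), \tag{5}$$

$$p(y-\delta)\le e^{3c\delta}p(y)\qquad(0\le\delta\le y\le2c). \tag{6}$$

In particular, $t_1/a\to0$, and $e^{ch}\le t_{j-1}/t_j\le e^{3ch}$ for $j\ge2$.

**The model.** Let $B=\lfloor1/q\rfloor$. Let $X_1,\dots,X_B$ be independent null statistics, each of weight $f=1/(2B)$. There is no bulk.

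Family $j$ consists of $M_j=\lceil H/p(z_j)\rceil$ switches with parameter $r$, where $z_j=(\sigma+r)c_j$. Since $p(z_j)\le a\le H$,

$$H\le M_j\,p(z_j)\le2H. \tag{7}$$

Weight the switches as in Lemma 3, with $w<f$. Define the signal measure by

$$F_1(t)=t_j/q-f-g_j\qquad(t_j\le t<t_{j-1},\ \ 1\le j\le J),$$

together with $F_1(t)=F_1(t_J)$ for $t<t_J$, and $F_1(t)=\tfrac12-w$ for $t\ge t_0$.

Because $t_J/q^2\to\infty$, we have $t_j/(2q)\le F_1(t_j)\le t_j/q$. So $F_1$ is positive and nondecreasing. Moreover $t_j/(2q)\ge t_{j-1}$ for every $j$, so $F_1(t)\ge\pi_1t$ for all $t$. The finite realizations therefore have all the properties listed in the theorem.

**Events with a large FDP.** For $b\le B$ and $k\le J$, let $E_{b,k}$ be the event that all of the following hold.

* **(a)** $c_k\le|X_b|\le c_k+1/c$.
* **(b)** $|X_{b'}|<c$ for all $b'\ne b$, and $f\cdot\#\{b'\ne b:p(|X_{b'}|)\le q\}\le a/(2q)$.
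* **(c)** Some switch in family $k$ is full at $t_k$.
* **(d)** Families $1,\dots,k-1$ are quiet.

These events are disjoint, since $h>1/c$.

On $E_{b,k}$, conditions (a), (c) and Lemma 3 give

$$F(t_k)\ge F_1(t_k)+f+D(t_k)>t_k/q .$$

We next check that $F(t)<t/q$ for all $t\in[t_{k-1},1]$. This is automatic for $t>q$, which settles $k=1$. Let $k\ge2$. For $a\le t\le q$, condition (b) gives

$$F(t)\le f+\frac a{2q}+w+\Big(\frac{t_1}q-f\Big)<\frac aq\le\frac tq .$$

For $t<a$, only $X_b$ contributes among $X_1,\dots,X_B$. If also $t\in[t_j,t_{j-1})$ with $j<k$, then

$$F(t)=t_j/q+D(t)-g_j .$$

When $t\le2t_j$, this is less than $t_j/q$ by (d) and Lemma 3. When $t>2t_j$, it is less than $2t_j/q$, because $D(t)\le w<t_j/q$.

Lemma 2 thus applies with $v=t_k$ and $u=t_{k-1}$. Since $F_1$ is constant on $[t_k,t_{k-1})$,

$$\liminf_{m\to\infty}\mathrm{FDP}\ge1-qF_1(t_k)/t_k\ge qf/t_k\qquad\text{on }E_{b,k}. \tag{8}$$

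**The probability of these events.** By (5), condition (a) has probability at least $(1-e^{-1})t_k\ge t_k/2$. Condition (b) is independent of (a). By the union bound and Markov's inequality, it fails with probability at most $Ba+q^2/a=o(1)$.

Now condition on values of $X_1,\dots,X_B$ satisfying (a) and (b). Then $x\in[c_k,c_k+1/c]$. The estimates below are uniform in these values and in $k$.

By (4) and (6), a switch in family $k$ is full at $t_k$ with probability

$$p\{z_k+r(x-c_k)\}\ge e^{-3r}p(z_k)\ge p(z_k)/2 .$$

By (7), condition (c) has conditional probability at least $1-e^{-H/2}\ge H/4$.

For (d), define $d_j$ by $p(d_j)=2t_j$. By (5), $d_j\ge c_j-1/c$. For $j<k$, a switch in family $j$ is full at $2t_j$ with probability

$$p(\sigma d_j+rx)\le p\{z_j+rh(k-j)-\sigma/c\}\le e^{3\sigma}e^{-\lambda(k-j)}p(z_j),$$

by (6) and then (5). Since $2e^{3\sigma}\le42$, the expected number of such switches over all $j<k$ is at most

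$$42H\sum_{n\ge1}e^{-\lambda n}\le42H/\lambda=0.42. \tag{9}$$

For $i\le j<k$, we have $c_i+x\le3c$. A switch in family $i$ is therefore touched at $2t_j$ with probability

$$p(\sigma d_j-rx)\le p\{z_i+\sigma h(j-i)-\sigma/c-3rc\}\le e^{3\sigma+9K}e^{-ch(j-i)}p(z_i).$$

The expected number of such switches in family $i$ is at most $42He^{9K}e^{-ch(j-i)}$.

A binomial variable with mean $\mu$ is at least two with probability at most $\mu^2$. So the probability that the second or third condition for quietness fails for some $j<k$ is at most

$$J\big(42He^{9K}\big)^2+42J^2He^{9K}e^{-ch}=O\big(K^2L^{9/20}/J\big)+o(1)=o(1). \tag{10}$$

By (9) and (10), condition (d) has conditional probability at least $1/2$. Conditions (c) and (d) involve different families, so they are conditionally independent. Altogether,

$$\mathbb P(E_{b,k})\ge\frac{t_k}2\cdot\frac12\cdot\frac H4\cdot\frac12=\frac{Ht_k}{32}.$$

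Combining this with (8) and Fatou's lemma,

$$\liminf_{m\to\infty}\mathrm{FDR}\ge\sum_{b=1}^B\sum_{k=1}^J\frac{Ht_k}{32}\cdot\frac{qf}{t_k}=\frac{JHq}{64}=\frac{q\log L}{1\,024\,000}.$$

Taking $m$ large proves the theorem, for instance with $c_*=1/(2\cdot10^6)$. ∎

### Proof of Theorem 3

Fix $q$ and $s>0$, and let $y>0$ solve $\Lambda_s(y)=1$. Fix also $\omega\in(0,1)$, $\beta>0$, an integer $J$ and a large number $c$. We use the elementary limit

$$p(z+\delta_z/z)/p(z)\to e^{-\delta}\qquad\text{when }z\to\infty\text{ and }\delta_z\to\delta. \tag{11}$$

**The model.** Take a bulk of weight $\omega$, with factor $W$ and loading $\rho$. Put $c_j=jc$ and $t_j=p(c_j)$ for $j=1,\dots,J$, and put $t_0=1$.

Build the switches with $B=1$ and $X_1=W$. Family $j$ has parameter $\beta/c_j$ and size

$$M_j=\big\lceil e^{\beta y+\beta^2/2}/(Jt_j)\big\rceil.$$

Let $\eta=1/q-\omega>0$. Weight the switches as in Lemma 3, with $w<\eta t_J/2$. Put $t_*=p(s/\rho)$ and define

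$$F_1(t)=\eta t_j-g_j\quad(t_j\le t<t_{j-1}),\qquad F_1(t)=t_*/q\quad(t<t_J),$$

with the remaining mass placed at $1$. For large $c$ and then small $\rho$, this is a valid weighted model.

Let $A$ be the event that, for some $j$, a switch in family $j$ is full at $t_j$. Let $A'$ be the event that all families are quiet. Neither event depends on $\rho$.

**The limit $\rho\downarrow0$.** For fixed $W$, we have $C_\rho(t)\to t$ uniformly in $t$. Hence, uniformly on $[t_j,t_{j-1})$,

$$F(t)-t/q=D(t)-g_j-\eta(t-t_j)+o(1). \tag{12}$$

On $A$, (12) and Lemma 3 give $F(t_j)>t_j/q$ for some $j$ and all small $\rho$. Also $1-qF_1(t)/t\ge q\omega$ throughout $[t_J,1)$. Lemma 2, with $v=t_j$ and $u=1$, gives $\liminf_m\mathrm{FDP}\ge q\omega$.

On $A'$, the right side of (12) without its error term is at most $D(2t_j)-g_j<0$ when $t\le2t_j$. It is at most $w-\eta t_j<0$ when $t>2t_j$. Thus $F(t)<t/q$ on $[t_J,1]$ for all small $\rho$.

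Still on $A'$, take $0\le\theta<\min\{1,q\omega\Lambda_s(W)\}$, and put $v=t_*/(1-\theta)$ and $z=p^{-1}(v)$. As $\rho\downarrow0$, we have $\rho z\to s$ and

$$\frac{z\pm\rho W}{\sqrt{1-\rho^2}}=z+\frac{s^2/2\pm sW+o(1)}{z}.$$

By (11), $C_\rho(v)/v\to\Lambda_s(W)$, a limit also used in [7]. It follows that

$$qF(v)/v\ge1-\theta+q\omega\Lambda_s(W)+o(1)>1$$

for small $\rho$. Lemma 2, with $u=t_J$, gives $\liminf_m\mathrm{FDP}\ge1-t_*/v=\theta$.

Apply Fatou's lemma in $m$, and then along a sequence $\rho\downarrow0$. We obtain

$$\mathrm{FDR}^*(q)\ge\mathbb E\Big[q\omega\,\mathbb P(A\mid W)\mathbf 1_{\{|W|<y\}}+\min\{1,q\omega\Lambda_s(W)\}\,\mathbb P(A'\mid W)\mathbf 1_{\{|W|>y\}}\Big]. \tag{13}$$

**The remaining limits.** Fix $W$ and let $c\to\infty$. By (4) and (11), the expected numbers of switches in family $j$ have the following limits.

* Full at $t_j$: $e^{\beta(y-|W|)}/J$.
* Full at $2t_j$: $2e^{\beta(y-|W|)}/J$.
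* Touched at $2t_j$: $2e^{\beta(y+|W|)}/J$.
* Touched at $2t_l$, for $l>j$: zero.

Since the switches are conditionally independent,

$$\lim_{c\to\infty}\mathbb P(A\mid W)=1-\exp\{-e^{\beta(y-|W|)}\},$$

$$\liminf_{c\to\infty}\mathbb P(A'\mid W)\ge1-2e^{\beta(y-|W|)}-4e^{2\beta(y+|W|)}/J .$$

In (13), let $c\to\infty$, then $J\to\infty$, then $\beta\to\infty$, and finally $\omega\uparrow1$, using Fatou's lemma each time. The right side becomes

$$\mathbb E\Big[q\mathbf 1_{\{|W|<y\}}+\min\{1,q\Lambda_s(W)\}\mathbf 1_{\{|W|>y\}}\Big]=\mathbb E\min\big[1,q\max\{1,\Lambda_s(W)\}\big].$$

Taking the supremum over $s$ gives $\mathrm{FDR}^*(q)\ge\ell(q)$. We have $\ell(q)>q$ because $\Lambda_s(W)>1$ with positive probability.

Finally, $\mathbb E\Lambda_s(W)=1$, so $\ell(q)\le2q$. By monotone convergence, for every $s$,

$$\liminf_{q\downarrow0}\ell(q)/q\ge\mathbb E\max\{1,\Lambda_s(W)\}=2-\mathbb E\min\{1,\Lambda_s(W)\}.$$

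The last expectation tends to zero as $s\to\infty$, by bounded convergence. Hence $\ell(q)/q\to2$. ∎
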